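\documentclass[a4paper,12pt]{amsart}
\usepackage[english]{babel}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumerate}
\usepackage{mathtools}

\theoremstyle{plain}
\newtheorem{Teo}{Theorem}[section]
\newtheorem{Lem}[Teo]{Lemma}
\newtheorem{Cor}[Teo]{Corollary}
\theoremstyle{definition}
\newtheorem{Ex}[Teo]{Example}
\newtheorem{Def}[Teo]{Definition}
\numberwithin{equation}{section}

\DeclareMathOperator{\Lip}{Lip}
\newcommand{\eps}{\varepsilon}
\newcommand{\B}{\mathcal{B}}
\newcommand{\Pa}{\mathcal{P}}

\title[Diameter 2 properties in Lipschitz spaces]{Metric characterisation of the diameter 2 properties in Lipschitz spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We characterise the symmetric strong diameter $2$ property, the strong diameter $2$ property, the diameter $2$ property, and the local diameter $2$ property of a Lipschitz function space by trapezoid inequalities in the underlying metric space. This answers a question of Haller, Kaasik, and Ostrak. The result for the symmetric property is quantitative, and its weak$^*$ version contains Ostrak's theorem. It follows that the known sufficient conditions FLTP and FSLTP are also necessary, and that, over a stable metric space, each of the four properties is equivalent to its weak$^*$ version.
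\end{abstract}

\maketitle

\section{Introduction}

All Banach spaces in this paper are real. The closed unit ball of a Banach space $X$ is written $B_X$. A \emph{slice} of $B_X$ is a set $\{f\in B_X\colon F(f)>1-\alpha\}$, where $F\in X^*$, $\|F\|=1$, and $\alpha>0$. Throughout, $M$ is a metric space with at least two points and with a base point $0$, and $B(x,r)$ is the open ball with centre $x$ and radius $r$. By $\Lip_0(M)$ we mean the space of real Lipschitz functions on $M$ that vanish at $0$, normed by the Lipschitz constant. It is the dual of the Lipschitz-free space over $M$, and on its unit ball the weak$^*$ topology is that of pointwise convergence.

Recall (see \cite{ALN}) that $X$ has the \emph{local diameter $2$ property} (LD$2$P), the \emph{diameter $2$ property} (D$2$P), or the \emph{strong diameter $2$ property} (SD$2$P) if, respectively, all slices, all nonempty relatively weakly open subsets, or all finite convex combinations of slices of $B_X$ have diameter $2$. The fourth property will be treated in a quantitative form (cf.\ \cite{OSZ}).

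\begin{Def}
Let $0<t\leq1$. The space $X$ has the \emph{$t$-SSD$2$P} if, given slices $S_1,\dotsc,S_n$ of $B_X$ and $\eps>0$, one can find $f_i\in S_i$ and $g\in B_X$ with $\|g\|>t-\eps$ and $f_i\pm g\in S_i$ for all $i$. For $t=1$, this is the \emph{symmetric strong diameter $2$ property} (SSD$2$P).
\end{Def}

\noindent
For dual spaces, the weak$^*$ versions of these properties are obtained by using only weak$^*$ slices and weak$^*$ open sets.

Proch\'azka and Rueda Zoca \cite[Theorem 3.1]{PR} proved that the $w^*$-SD$2$P of $\Lip_0(M)$ is equivalent to the long trapezoid property (LTP) of $M$. Ostrak \cite[Theorem 2.1]{O} proved that the $w^*$-SSD$2$P is equivalent to the strong long trapezoid property (SLTP). The $w^*$-D$2$P and the $w^*$-LD$2$P were described in \cite[Section 4]{HKO2}.

Less is known about the four properties themselves, each of which differs from its weak$^*$ version in Lipschitz spaces \cite{HKO1}. They all hold if $M$ is unbounded or not uniformly discrete \cite{LR}. Sufficient conditions for the SD$2$P and the SSD$2$P were given in \cite{HOP} and weakened in \cite{HKO1} to the so-called FLTP and FSLTP. In \cite[Section 3]{HKO2}, the LD$2$P and the SD$2$P were characterised in terms of the finitely additive measures that optimally represent functionals on $\Lip_0(M)$, and it was left open whether the FLTP is necessary for the SD$2$P. We know of no earlier characterisation of the D$2$P or the SSD$2$P. Our aim is to answer \cite[Question 5.3]{HKO1}, which asks whether all the diameter $2$ properties of $\Lip_0(M)$ have metric descriptions.

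We modify the SLTP in two ways. The distance between the test points is replaced by a smaller quantity $\rho$. Also, instead of one pair of points serving a finite set, we ask for finitely many pairs which serve the whole space on average.

\begin{Def}
Let $0<t\leq1$, and let $\rho$ be a symmetric function on $M\times M$ with $0\leq\rho\leq d$. Consider the inequalities
\begin{equation}\label{eq:L}
(1-\eps)\bigl(\rho(x,y)+(2t-1)d(u,v)\bigr)\leq d(x,u)+d(y,v)
\end{equation}
and
\begin{equation}\label{eq:S}
\begin{aligned}
(1-\eps)&\bigl(2t\,d(u,v)+\rho(x,y)+\rho(z,w)\bigr)\\
&\qquad\leq d(x,u)+d(y,u)+d(z,v)+d(w,v).
\end{aligned}
\end{equation}
We say that $M$ has
\begin{itemize}
\item the \emph{$t$-SLTP for $\rho$} if, for every $\eps\in(0,1)$ and every finite $N\subset M$, some pair $u\neq v$ satisfies both inequalities for all $x,y,z,w\in N$;
\item the \emph{averaged $t$-SLTP for $\rho$} if, for every $\eps\in(0,1)$, there are pairs $u_k\neq v_k$, $k=1,\dotsc,m$ (repetitions allowed), such that, for any $x,y,z,w\in M$, both inequalities hold with $(u,v)=(u_k,v_k)$ for at least $(1-\eps)m$ indices $k$.
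\end{itemize}
The \emph{(averaged) LTP for $\rho$} is defined by taking $t=1$ and requiring only \eqref{eq:L}.
\end{Def}

\noindent
The usual LTP and SLTP are the LTP and the $1$-SLTP for $d$. We use two kinds of functions $\rho$. For a $1$-Lipschitz function $h$, and for a finite partition $\Pa$ of $M$ in which $[x]$ denotes the part containing $x$, put
\[
d_h(x,y)\coloneqq|h(x)-h(y)|,\qquad
d_\Pa(x,y)\coloneqq\inf_{x'\in[x],\,y'\in[y]}d(x',y').
\]
For the LD$2$P, we need the following iterated McShane extensions.

\begin{Def}
A function $h\colon M\to\mathbb{R}$ with $h(0)=0$ is \emph{tight} if there is a partition $E_0=\{0\},E_1,\dotsc,E_n$ of $M$ such that, for each $j\geq1$ and $K=E_0\cup\dotsb\cup E_{j-1}$, either
\[
h=\inf_{y\in K}\bigl(h(y)+d(\cdot,y)\bigr)\ \text{ on $E_j$}
\quad\text{or}\quad
h=\sup_{y\in K}\bigl(h(y)-d(\cdot,y)\bigr)\ \text{ on $E_j$}.
\]
\end{Def}

\noindent
A tight function is $1$-Lipschitz. It is determined by the metric, the ordered partition, and $n$ choices between infimum and supremum.

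The paper is arranged in the following way.

Section \ref{sec:main} contains Theorem \ref{main}, which characterises each of the four properties by an averaged trapezoid property. The main new tool is Lemma \ref{lem:pin}. We also deduce that the FLTP and the FSLTP are necessary for the SD$2$P and the SSD$2$P, respectively (Corollary \ref{cor:F}).

In Section \ref{sec:ex}, we show that the two most natural simplifications of the characterisation of the SSD$2$P are false (Examples \ref{ex1} and \ref{ex2}). Finally, we prove that the four properties agree with their weak$^*$ versions when $M$ is stable, for instance when $M$ is a subset of $L_p$, $1\leq p<\infty$ (Example \ref{ex:stable}).

\section{Main result}\label{sec:main}

\begin{Teo}\label{main}
Let $M$ be a pointed metric space and let $0<t\leq1$. The space $\Lip_0(M)$ has
\begin{enumerate}[\upshape (a)]
\item the LD$2$P iff $M$ has the averaged LTP for $d_h$ for every tight function $h$;
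\item the D$2$P iff $M$ has the averaged LTP for $d_h$ for every $1$-Lipschitz function $h$ with finitely many values;
\item the SD$2$P iff $M$ has the averaged LTP for $d_\Pa$ for every finite partition $\Pa$ of $M$;
\item the $t$-SSD$2$P iff $M$ has the averaged $t$-SLTP for $d_\Pa$ for every finite partition $\Pa$ of $M$.
\end{enumerate}
The weak$^*$ versions of these properties are characterised by the same conditions with the word ``averaged'' deleted.
\end{Teo}

The points of a finite set can be made singleton parts of $\Pa$. Hence, in the weak$^*$ versions of (c) and (d), one may write $d$ for $d_\Pa$. This gives \cite[Theorem 3.1]{PR} and, for $t=1$, \cite[Theorem 2.1]{O}. The weak$^*$ version of (b) is essentially in \cite[Section 4]{HKO2}.

Suppose first that $M$ is unbounded or not uniformly discrete. Then $\Lip_0(M)$ has the SSD$2$P by \cite[Theorem 2.2]{LR}, and so it has all the properties above. By \cite[Proposition 2.4]{HOP}, for every $\eps>0$, there are pairwise disjoint sets $A_k\subset M$ and distinct points $u_k,v_k\in A_k$, $k\in\mathbb{N}$, such that $(u_k,v_k)$ satisfies \eqref{eq:L} and \eqref{eq:S} with $t=1$ and $\rho=d$ for all $x,y,z,w\notin A_k$. A set of $n$ points meets at most $n$ of the sets $A_k$, so all the metric conditions of the theorem hold as well.

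Thus, after rescaling, \emph{we assume in the three lemmas below and in the proof of the theorem that, for some $\theta>0$,}
\[
\theta\leq d(x,y)\leq1\qquad\text{whenever $x\neq y$.}
\]
Write $\B\coloneqq B_{\Lip_0(M)}$. Now $\|f\|_\infty\leq\|f\|\leq2\|f\|_\infty/\theta$ on $\Lip_0(M)$. Therefore, every functional on $\Lip_0(M)$ is integration against a bounded finitely additive signed measure on the power set of $M$. By a \emph{probability} we mean a finitely additive probability measure on this power set.

As in \cite{HOP,HKO1}, we work with exceptional sets of small measure. The first lemma shows that these measures can be eliminated; its separation argument is that of Kelley \cite{K}. It involves the additive inequalities
\begin{gather}
\rho(x,y)+(2t-1)d(u,v)\leq d(x,u)+d(y,v)+\eta,\label{eq:La}\\
\begin{aligned}
2t\,d(u,v)&+\rho(x,y)+\rho(z,w)\\
&\leq d(x,u)+d(y,u)+d(z,v)+d(w,v)+\eta.
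\end{aligned}\label{eq:Sa}
\end{gather}

\begin{Lem}\label{lem:measure}
Let $\rho=d_h$ with $h\in\B$, or let $\rho=d_\Pa$. The following statements are equivalent:
\begin{enumerate}[\upshape (i)]
\item $M$ has the averaged $t$-SLTP for $\rho$;
\item for every probability $\mu$ and every $\eta>0$, there are $A\subset M$ with $\mu(A)<\eta$ and $u\neq v$ satisfying \eqref{eq:La} and \eqref{eq:Sa} for all $x,y,z,w\notin A$;
\item for every probability $\mu$ and every $\eps\in(0,1)$, there are $A\subset M$ with $\mu(A)<\eps$ and $u\neq v$ satisfying \eqref{eq:L} and \eqref{eq:S} for all $x,y,z,w\notin A$.
\end{enumerate}
The $t$-SLTP for $\rho$ is equivalent to each of {\upshape(ii)} and {\upshape(iii)} restricted to finitely supported $\mu$. The same statements hold for the LTP, with $t=1$ and without \eqref{eq:S} and \eqref{eq:Sa}.
\end{Lem}

\begin{proof}
(i)$\Rightarrow$(ii). Let $0<\eta<1$ and $\delta\coloneqq\eta/10$. Choose a finite partition $\mathcal{Q}$ of $M$ such that $\rho$ oscillates by at most $\delta$ on $E\times E'$ for all $E,E'\in\mathcal{Q}$, and put $\beta\coloneqq\eta/(3|\mathcal{Q}|)$. For $u\in M$ and $x\in E\in\mathcal{Q}$, set
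\[
L(u,x)\coloneqq\{x'\in E\colon d(x',u)\leq d(x,u)+\delta\},
\]
and let $A(u)\coloneqq\{x\in M\colon\mu(L(u,x))<\beta\}$. If $A(u)\cap E$ is nonempty, then it is contained in $L(u,x_0)$, where $x_0\in A(u)\cap E$ maximises $d(\cdot,u)$ on this set to within $\delta$. Hence $\mu(A(u))\leq|\mathcal{Q}|\beta=\eta/3$.

Take pairs $(u_k,v_k)$, $k=1,\dotsc,m$, given by (i) for some $\eps<\min\{\delta,\beta^4\}$. Suppose that, for every $k$, the pair $(u_k,v_k)$ and the set $A(u_k)\cup A(v_k)$ fail to satisfy (ii). Then some points outside this set violate \eqref{eq:La} or \eqref{eq:Sa}. In the violated inequality, replace each point $x$ that is paired with $u_k$ by any point of $L(u_k,x)$, and do likewise for $v_k$. The left-hand side decreases by at most $2\delta$, and the right-hand side increases by at most $4\delta$. The left-hand side is at most $4$, and $4\eps<\eta-6\delta$, so the new points violate \eqref{eq:L} or \eqref{eq:S}. Thus, for every $k$, there is a box in $M^4$, with four sides of measure at least $\beta$, on which $(u_k,v_k)$ violates one of these inequalities.

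Integrating the sum of the indicators of the first sides, we find a point lying in at least $\beta m$ of them. Keep only the corresponding boxes, and repeat with the other three coordinates. This gives a quadruple lying in at least $\beta^4m>\eps m$ boxes, a contradiction.

(ii)$\Rightarrow$(iii). Apply (ii) with $\eta=\eps t\theta$. At least one of $u,v$ lies in $A$, since otherwise \eqref{eq:Sa} fails for $x=y=u$, $z=w=v$. (For the LTP, use \eqref{eq:La} with $x=u$, $y=v$.) So the right-hand side $R$ of \eqref{eq:L} or \eqref{eq:S} is at least $\theta$, and hence $(1-\eps)(R+\eta)\leq R$.

(iii)$\Rightarrow$(i). Fix $\eps$. Let $\mathcal{A}$ be the family of those sets $A$ outside of which some pair satisfies \eqref{eq:L} and \eqref{eq:S}. The convex hull of $\{\chi_A\colon A\in\mathcal{A}\}$ meets the open convex set $\{\varphi\in\ell_\infty(M)\colon\sup\varphi<\eps/4\}$. Indeed, a functional separating these sets would be positive, and would give a probability $\mu$ with $\mu(A)\geq\eps/4$ for all $A\in\mathcal{A}$, contradicting (iii) for $\eps/4$. Taking rational coefficients, we get $A_1,\dotsc,A_m\in\mathcal{A}$ such that each point lies in fewer than $\eps m/4$ of them. The corresponding pairs satisfy (i).

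Finally, the $t$-SLTP for $\rho$ gives (ii) for a finitely supported $\mu$: let $A$ be the complement of the support, and take $4\eps\leq\eta$. The implication (ii)$\Rightarrow$(iii) holds for each fixed $\mu$. Statement (iii) for the uniform distribution on $N$ and $\eps<1/|N|$ gives the inequalities on $N$.
\end{proof}

Functions that are weakly close to $h$ may be far from $h$ in measure, because they may oscillate. The next lemma overcomes this difficulty. The idea is to change $h$ slightly so that, on as large a set as possible, its value at one of finitely many points prevents it from oscillating.

\begin{Lem}\label{lem:pin}
Let $h\in\B$, let $\mu$ be a probability, and let $\eta>0$. There is a nonempty relatively weakly open set $U\subset\B$ such that, for all $f\in U$ and $v\in M$,
\begin{equation}\label{eq:pin}
\mu\bigl(\{x\in M\colon|h(x)-f(v)|>d(x,v)+\eta\}\bigr)<\eta.
\end{equation}
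If $h$ is tight, then $U$ can be taken to be a slice. If $\mu$ is finitely supported, then $U$ can be taken to be relatively weak$^*$ open and, for tight $h$, a weak$^*$ slice.
\end{Lem}

\begin{proof}
We may assume that $\eta<1$. We first prove the general statement with $3\eta$ in place of $\eta$. For $g\in\B$ and a finite set $Z\subset M$ containing $0$, define
\begin{align*}
P(g,Z)&\coloneqq\{x\in M\colon|g(x)-g(z)|=d(x,z)\text{ for some }z\in Z\},\\
J(g,Z)&\coloneqq\eta^2\mu\bigl(P(g,Z)\bigr)-\int|g-h|\,d\mu.
\end{align*}
Put $\delta\coloneqq\eta^2/6$, fix an integer $n\geq2/\delta$, and put $c\coloneqq\eta\delta^n$. Since $J\leq\eta^2$ and $J(h,\{0\})\geq0$, we can fix $(g,Z)$ with
\[
J(g,Z)\geq0\quad\text{and}\quad J(g,Z)>\sup J-\eta^2c/4.
\]
In particular, $\int|g-h|\,d\mu\leq\eta^2$, and so $\mu(\{|g-h|\geq\eta\})\leq\eta$.

The set $P\coloneqq P(g,Z)$ is the union of the finitely many sets $P_z^\pm\coloneqq\{x\colon g(x)-g(z)=\pm d(x,z)\}$, $z\in Z$. For $f\in\B$, we have $\pm(f-g)\leq|f(z)-g(z)|$ on $P_z^\pm$, whence
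\[
\int_{P_z^\pm}|f-g|\,d\mu\leq2|f(z)-g(z)|+\biggl|\int_{P_z^\pm}(f-g)\,d\mu\biggr|.
\]
Consequently, $g$ has a relatively weakly open neighbourhood $U$ in $\B$ such that, for all $f\in U$,
\begin{equation}\label{eq:U}
|f-g|<\eta\ \text{ on $Z$}\qquad\text{and}\qquad\mu\bigl(P\cap\{|f-g|\geq\eta\}\bigr)<c/4.
\end{equation}

Let $f\in U$ and $v\in M$, and set $\varphi\coloneqq f(v)-d(\cdot,v)-g$. Note that $\varphi\leq f-g\leq2$ and $\varphi\leq\varphi(v)$. We claim that $\mu(\{\varphi\geq\eta\})<\eta$.

Suppose not, and put $m_j\coloneqq\mu(\{\varphi\geq\eta+j\delta\})$. Then $m_0\geq\eta$ and $m_n=0$. Let $j\geq0$ be the least index with $m_{j+1}\leq\delta m_j$. Then $j<n$ and $m_j\geq\delta^jm_0\geq c$. Set $\tau\coloneqq\eta+j\delta$, $Q\coloneqq\{\varphi\geq\tau\}$, and
\[
g'\coloneqq\max\{g,\,f(v)-\tau-d(\cdot,v)\}=g+(\varphi-\tau)^+.
\]
Since $f-g\geq\eta$ on $Q$, we get from \eqref{eq:U} that $Q\cap Z=\emptyset$ and $\mu(P\cap Q)<c/4$. The function $g'$ is $1$-Lipschitz and agrees with $g$ outside $Q$, so $g'\in\B$. The set $Q$ is nonempty, hence it contains $v$, and therefore $g'=g'(v)-d(\cdot,v)$ on $Q$. It follows that $P(g',Z\cup\{v\})\supset P\cup Q$. Moreover,
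\[
\int|g'-g|\,d\mu\leq\delta m_j+2m_{j+1}\leq3\delta m_j=\eta^2m_j/2.
\]
Thus
\[
J(g',Z\cup\{v\})-J(g,Z)\geq\eta^2(m_j-c/4)-\eta^2m_j/2\geq\eta^2c/4,
\]
which contradicts the choice of $(g,Z)$. The claim is proved.

The same argument, applied to $-f$, $-g$, and $-h$, shows that the set $\{g-f(v)-d(\cdot,v)\geq\eta\}$ has measure less than $\eta$. Together with $\mu(\{|g-h|\geq\eta\})\leq\eta$, these two estimates give \eqref{eq:pin} with $3\eta$.

For the remaining assertions, observe that \eqref{eq:pin} holds whenever $f\in\B$ and $\int|f-h|\,d\mu<\eta^2$. If $\mu$ is finitely supported, these functions $f$ form a relatively weak$^*$ open set.

Now let $h$ be tight, with partition $E_0,\dotsc,E_n$, and put $\beta\coloneqq\eta^2/(3n)$. For each $x\neq0$, choose a point $\pi(x)$ in an earlier part and a sign $\sigma(x)$ with
\[
\sigma(x)\bigl(h(x)-h(\pi(x))\bigr)\geq d(x,\pi(x))-\beta.
\]
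Put $\pi(0)=0$ and $\sigma(0)=1$, so that $\pi^n(x)=0$ for all $x$. For $f\in\B$, define
\[
s_f(x)\coloneqq d(x,\pi(x))-\sigma(x)\bigl(f(x)-f(\pi(x))\bigr)\geq0,\qquad T_f\coloneqq\sum_{i=0}^{n-1}s_f\circ\pi^i.
\]
Then $T_h\leq n\beta$ and, by telescoping, $|f-h|\leq T_f+T_h$. The map $f\mapsto\int T_f\,d\mu$ is affine and continuous, and it is weak$^*$ continuous if $\mu$ is finitely supported. Hence the set $\{f\in\B\colon\int T_f\,d\mu<2n\beta\}$, which contains $h$, contains a slice of the required kind. On this slice, $\int|f-h|\,d\mu<3n\beta=\eta^2$.
\end{proof}

The chain distance in the next proof also occurs in Farmer's description of the extreme points of $\B$ \cite{F}.

\begin{Lem}\label{lem:tight}
Every slice of $\B$ contains a tight function.
\end{Lem}

\begin{proof}
Let the slice be given by $F$ and $\alpha$. Choose a probability $\mu$ and $C>0$ with $|F(f)|\leq C\int|f|\,d\mu$ for all $f\in\Lip_0(M)$. Set
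\[
\Psi(f)\coloneqq F(f)+\frac{\alpha}{3}\int f^2\,d\mu.
\]
Let $0<\delta<\alpha/3$, and choose $f$ with $\|f\|<1$ and $\Psi(f)>\sup_\B\Psi-\delta$. Then $F(f)>1-2\alpha/3$. Put $\omega(x,y)\coloneqq d(x,y)-|f(x)-f(y)|$, and fix $\gamma\in(0,\delta)$ such that $\omega(x,y)\geq4\gamma$ whenever $x\neq y$.

Let $D(x)$ be the infimum of $\sum_i\omega(x_{i-1},x_i)$ over all finite chains from $0$ to $x$. Then $0\leq D\leq1$ and $|D(x)-D(y)|\leq\omega(x,y)$, so $f\pm D\in\B$. Since
\[
\Psi(f)+\frac{\alpha}{3}\int D^2\,d\mu=\frac{\Psi(f+D)+\Psi(f-D)}{2}<\Psi(f)+\delta,
\]
we have $\int D\,d\mu\leq\sqrt{3\delta/\alpha}$. It now suffices to find a tight $h$ with $|h-f|\leq2D+2\gamma$. Indeed, then $F(h)>1-\alpha$, provided $\delta$ is small enough.

For $x\neq0$, choose $\pi(x)\neq x$ with $D(\pi(x))+\omega(x,\pi(x))\leq D(x)+\gamma$. Set
\[
L_j\coloneqq\{x\neq0\colon j\gamma\leq D(x)<(j+1)\gamma\},\qquad j=0,1,\dotsc.
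\]
Only finitely many $L_j$ are nonempty. If $x\in L_j$, then $D(\pi(x))\leq D(x)-3\gamma$, so $\pi(x)=0$ or $\pi(x)\in L_i$ for some $i<j$. Split $L_j$ into $L_j^+\coloneqq\{x\in L_j\colon f(x)\geq f(\pi(x))\}$ and $L_j^-\coloneqq L_j\setminus L_j^+$. Let $h$ be the tight function given by the nonempty sets among $\{0\},L_0^+,L_0^-,L_1^+,L_1^-,\dotsc$, with the infimum used on each $L_j^+$ and the supremum on each $L_j^-$.

We show, by induction along this partition, that $|h-f|\leq2(j+1)\gamma$ on $L_j$; this implies $|h-f|\leq2D+2\gamma$. Let $x\in L_j^+$ and $y\coloneqq\pi(x)$. On all earlier parts, $h\geq f-2(j+1)\gamma$, so $h(x)\geq f(x)-2(j+1)\gamma$. On the other hand,
\begin{align*}
h(x)&\leq h(y)+d(x,y)\leq f(y)+d(x,y)+2D(y)+2\gamma\\
&=f(x)+\omega(x,y)+2D(y)+2\gamma\\
&\leq f(x)+2D(x)+4\gamma-\omega(x,y)\leq f(x)+2(j+1)\gamma.
\end{align*}
The case $x\in L_j^-$ is symmetric.
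\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
We prove both versions at once. In the weak$^*$ case, all probabilities below are finitely supported, and all slices and open sets are weak$^*$ ones. We use Bourgain's lemma: every nonempty relatively weakly (weak$^*$) open subset of $\B$ contains a convex combination of (weak$^*$) slices (see \cite[Lemma II.1]{GGMS} and its proof).

\medskip
\emph{Necessity.} We verify statement (ii) of Lemma \ref{lem:measure}. Fix a probability $\mu$ and $\delta>0$. In (a) and (b), let $H\coloneqq\{h\}$, where we may assume that $h(0)=0$. In (c) and (d), let $H\coloneqq\{d(\cdot,E)-d(0,E)\colon E\in\Pa\}$. In all cases, for any $x,y\in M$,
\begin{equation}\label{eq:rho}
\rho(x,y)\leq\max_{h\in H}|h(x)-h(y)|.
\end{equation}
For $h\in H$, let $U_h$ be given by Lemma \ref{lem:pin} with $\eta=\delta$. In (a), we take $U_h$ to be a slice.

In (a), (b), and (c), the set $|H|^{-1}\sum_{h\in H}U_h$ has diameter $2$; in (c), this follows from Bourgain's lemma. Hence there are $u\neq v$ and $f_h,f_h'\in U_h$, $h\in H$, with
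\[
f_h(v)-f_h(u)\geq d(u,v)-\delta\quad\text{and}\quad f_h'(u)-f_h'(v)\geq d(u,v)-\delta.
\]
Let $A$ be the union of the sets in \eqref{eq:pin} for the functions $f_h,f'_h$ and the points $u,v$. Then $\mu(A)<4|H|\delta$. For $x,y\notin A$ and $h\in H$,
\begin{align*}
h(x)-h(y)&\leq f_h(u)+d(x,u)-f_h(v)+d(y,v)+2\delta\\
&\leq d(x,u)+d(y,v)-d(u,v)+3\delta.
\end{align*}
Using $f_h'$, we get the same bound for $h(y)-h(x)$. By \eqref{eq:rho}, inequality \eqref{eq:La} holds with $t=1$ and $\eta=3\delta$. Since $\delta$ is arbitrary, we are done.

In (d), choose a convex combination of slices inside each $U_h$, and apply the $t$-SSD$2$P to all the slices involved. This gives functions $f_h$, $h\in H$, and $g$ with $f_h\pm g\in U_h$ and $\|g\|>t-\delta$. Choose $u\neq v$ with $g(u)-g(v)\geq t\,d(u,v)-\delta$. Let $A$ be the union of the sets in \eqref{eq:pin} for the functions $f_h\pm g$ and the points $u,v$. Again $\mu(A)<4|H|\delta$, and, for $x\notin A$ and $h\in H$,
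\begin{equation}\label{eq:two}
\begin{aligned}
|h(x)-f_h(u)|&\leq d(x,u)-|g(u)|+\delta,\\
|h(x)-f_h(v)|&\leq d(x,v)-|g(v)|+\delta.
\end{aligned}
\end{equation}
By \eqref{eq:rho}, for $x,y,z,w\notin A$,
\begin{align*}
\rho(x,y)&\leq d(x,u)+d(y,u)-2|g(u)|+2\delta,\\
\rho(z,w)&\leq d(z,v)+d(w,v)-2|g(v)|+2\delta.
\end{align*}
Adding these gives \eqref{eq:Sa} with $\eta=6\delta$. Since $\|f_h\pm g\|\leq1$, we also have $|f_h(u)-f_h(v)|\leq d(u,v)-|g(u)-g(v)|$. Combined with \eqref{eq:two}, this yields
\[
\rho(x,y)\leq d(x,u)+d(y,v)+d(u,v)-2|g(u)-g(v)|+2\delta,
\]
and \eqref{eq:La} follows with $\eta=4\delta$.

\medskip
\emph{Sufficiency.} Let $U_1,\dotsc,U_n$ be the sets to be tested: one slice in (a), one nonempty relatively open set in (b), and finitely many slices in (c) and (d). In (a), choose a tight $h_1\in U_1$ by Lemma \ref{lem:tight}. In the other cases, choose $h_i\in U_i$ with finitely many values. This is possible because, for $h\in\B$ and $0<\delta<1$, the functions $\delta\theta\lfloor(1-\delta)h/(\delta\theta)\rfloor$ lie in $\B$ and converge to $h$ in norm as $\delta\to0$.

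Put $\rho\coloneqq d_{h_1}$ in (a) and (b). In (c) and (d), put $\rho\coloneqq d_\Pa$, where every $h_i$ is constant on the parts of $\Pa$. In all cases, $d_{h_i}\leq\rho$ for every $i$.

Choose a probability $\mu$ with $\mu(\{0\})>0$, a multiple of which dominates the variations of the finitely many measures that define basic neighbourhoods of $h_i$ in $U_i$. Then, for all sufficiently small $\eps\in(0,t)$, the following holds: if $\mu(A)<\eps$, then $0\notin A$ and
\begin{equation}\label{eq:in}
f\in\B\ \text{ and }\ f=(1-\eps)h_i\text{ outside $A$}\quad\Longrightarrow\quad f\in U_i.
\end{equation}
Indeed, such an $f$ satisfies $\int|f-h_i|\,d\mu\leq3\eps$. Fix such an $\eps$, take $A$, $u$, and $v$ from Lemma \ref{lem:measure}(iii), and put $N\coloneqq M\setminus A$ and $\tilde h_i\coloneqq(1-\eps)h_i$.

In (a), (b), and (c), we extend as in \cite{PR,HOP}. Set
\[
b_i\coloneqq\inf_{y\in N}\bigl(\tilde h_i(y)+d(y,v)\bigr),\qquad
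f_i\coloneqq\max\Bigl\{b_i-d(\cdot,v),\ \sup_{x\in N}\bigl(\tilde h_i(x)-d(x,\cdot)\bigr)\Bigr\}.
\]
Then $f_i$ is $1$-Lipschitz and equals $\tilde h_i$ on $N$, so $f_i\in U_i$. We have $f_i(v)\geq b_i$, whereas \eqref{eq:L} gives $f_i(u)\leq b_i-(1-\eps)d(u,v)$. Interchanging $u$ and $v$, we obtain $f_i'\in U_i$ with $f_i'(u)-f_i'(v)\geq(1-\eps)d(u,v)$. So every convex combination of the sets $U_i$ has diameter at least $2(1-\eps)$.

In (d), we use the function $g$ from \cite{O}. Put $\tau\coloneqq(t-\eps)d(u,v)$ and
\begin{align*}
r_0&\coloneqq\tfrac12\inf_{x,y\in N}\bigl(d(x,u)+d(y,u)-(1-\eps)\rho(x,y)\bigr),\\
s_0&\coloneqq\tfrac12\inf_{z,w\in N}\bigl(d(z,v)+d(w,v)-(1-\eps)\rho(z,w)\bigr).
\end{align*}
These numbers are nonnegative, and $r_0+s_0\geq\tau$ by \eqref{eq:S}. Choose $r\in[0,r_0]$ and $s\in[0,s_0]$ with $r+s=\tau$. The balls $B(u,r)$ and $B(v,s)$ are disjoint. Taking $x=y$ and $z=w$ above, we see that they do not meet $N$. Define
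\begin{gather*}
g\coloneqq\bigl(r-d(\cdot,u)\bigr)^+-\bigl(s-d(\cdot,v)\bigr)^+,\\
p\coloneqq\bigl(d(\cdot,u)-r\bigr)^+,\qquad q\coloneqq\bigl(d(\cdot,v)-s\bigr)^+,\qquad\kappa\coloneqq d(u,v)-\tau.
\end{gather*}
Then $g=0$ on $N$, $g(u)-g(v)=\tau$, and $p+q\geq\kappa$ on $M$.

Fix $i$. By the choice of $r$ and $s$ and by \eqref{eq:L}, for $x,y\in N$,
\[
|\tilde h_i(x)-\tilde h_i(y)|\leq\min\{p(x)+p(y),\ q(x)+q(y),\ p(x)+q(y)+\kappa\}.
\]
So the intervals $[\sup_N(\tilde h_i-p),\inf_N(\tilde h_i+p)]$ and $[\sup_N(\tilde h_i-q),\inf_N(\tilde h_i+q)]$ are nonempty and lie at distance at most $\kappa$ from each other. Pick $a$ in the first and $b$ in the second with $|a-b|\leq\kappa$, and set
\[
f_i\coloneqq\min\Bigl\{a+p,\ b+q,\ \inf_{x\in N}\bigl(\tilde h_i(x)+d(x,\cdot)\bigr)\Bigr\}.
\]
This function is $1$-Lipschitz and equals $\tilde h_i$ on $N$. Each of the three terms is at least $a-p$, because $p+q\geq\kappa$ and $p$ is $1$-Lipschitz. Hence $|f_i-a|\leq p$ on $M$, and likewise $|f_i-b|\leq q$. In particular, $f_i=a$ on $B(u,r)$ and $f_i=b$ on $B(v,s)$.

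We check that $\Delta\coloneqq|f_i(x)-f_i(y)|+|g(x)-g(y)|\leq d(x,y)$ for all $x,y\in M$. This is clear if $x$ and $y$ lie in the same ball, or both lie outside the two balls. If $x\in B(u,r)$ and $y$ lies in neither ball, then
\[
\Delta\leq p(y)+r-d(x,u)=d(y,u)-d(x,u)\leq d(x,y).
\]
The ball $B(v,s)$ is handled in the same way. If $x\in B(u,r)$ and $y\in B(v,s)$, then
\[
\Delta\leq\kappa+\tau-d(x,u)-d(y,v)\leq d(x,y).
\]
Thus $f_i$, $g$, and $f_i\pm g$ lie in $\B$. By \eqref{eq:in}, $f_i$ and $f_i\pm g$ lie in $U_i$. Since $\|g\|\geq t-\eps$ and $\eps$ can be arbitrarily small, the proof is complete.
\end{proof}

Put $\widetilde M\coloneqq\{(x,y)\in M^2\colon x\neq y\}$. Following \cite[Section 2]{HKO1}, the space $M$ has the \emph{FSLTP} if, for every bounded finitely additive measure $\nu\geq0$ on the power set of $\widetilde M$, every $\eps\in(0,1)$, and all $f_1,\dotsc,f_n\in B_{\Lip_0(M)}$, there are $A\subset M$ and distinct $u,v\in A$ such that
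\[
\nu\bigl(\{(x,y)\in\widetilde M\colon x\in A\text{ or }y\in A\}\bigr)<\eps
\]
and \eqref{eq:L} and \eqref{eq:S} hold outside $A$ with $t=1$ and $\rho=\max_id_{f_i}$. For the \emph{FLTP}, only \eqref{eq:L} is required.

\begin{Cor}\label{cor:F}
The space $\Lip_0(M)$ has the SSD$2$P iff $M$ has the FSLTP, and it has the SD$2$P iff $M$ has the FLTP.
\end{Cor}

\begin{proof}
Sufficiency is proved in \cite[Section 2]{HKO1}. If $M$ is unbounded or not uniformly discrete, then the disjoint sets from \cite[Proposition 2.4]{HOP} show that $M$ has the FSLTP. So assume that $\theta\leq d(x,y)\leq1$ for $x\neq y$ and that $\Lip_0(M)$ has the SSD$2$P. For the SD$2$P, omit \eqref{eq:Sa} in what follows.

Let $\lambda$ be the sum of the two marginals of $\nu$, let $Z$ be the finite set $\{x\colon\lambda(\{x\})\geq\eps/4\}$, and put $\delta\coloneqq\eps\theta/12$. It suffices to find $A$ with $\lambda(A)<\eps$ and distinct $u,v\in A$ satisfying \eqref{eq:La} and \eqref{eq:Sa} outside $A$ with $\eta=12\delta$. These imply \eqref{eq:L} and \eqref{eq:S}, as in the proof of Lemma \ref{lem:measure}.

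Choose a finite partition $\Pa$ on whose parts the functions $f_i$ and $d(\cdot,z)$, $z\in Z$, oscillate by at most $\delta$. Then $\rho\leq d_\Pa+2\delta$, and $d(z,\cdot)\leq d_\Pa(z,\cdot)+2\delta$ for $z\in Z$. We apply Lemma \ref{lem:measure}(ii) successively $|Z|+1$ times, to normalised sums of $\lambda$ and point masses. This gives pairs $(u_k,v_k)$ and sets $A_k$ such that $\lambda(A_k)<\eps/4$, the set $A_k$ misses $Z\cup\{v_l\colon l<k\}$, and \eqref{eq:La} and \eqref{eq:Sa} hold outside $A_k$ for $d_\Pa$ with $\eta=\delta$. Since $\delta<\theta$, one of $u_k,v_k$ lies in $A_k$. By symmetry, we may label them so that $v_k\in A_k$.

If $u_k\notin Z$ for some $k$, take $A=A_k\cup\{u_k\}$ and $(u,v)=(u_k,v_k)$. Otherwise, $u_k=u_l=z_0\in Z$ for some $k\neq l$. Then \eqref{eq:La} with $x=z_0$ gives
\[
d(y,v_j)\geq d(y,z_0)+d(z_0,v_j)-3\delta\qquad\text{for $j\in\{k,l\}$ and $y\notin A_j$.}
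\]
By the triangle inequality through $z_0$, we may take $A=A_k\cup A_l$ and $(u,v)=(v_k,v_l)$.
\end{proof}

\section{Examples}\label{sec:ex}

In the weak$^*$ versions of (c) and (d), the partitions are superfluous. Our first example shows that they are needed in the averaged versions.

\begin{Ex}\label{ex1}
Let $M=\{a_k,b_k\colon k\in\mathbb{N}\}$, where $d(a_k,b_l)=2$ for $k<l$, and all other distances between different points are $1$. Then $\Lip_0(M)$ has the SSD$2$P, but $M$ fails the averaged LTP for $d$.

Let $\Pa$ be a finite partition of $M$. Choose $K$ so that, for $j\geq K$, the part $[a_j]$ contains infinitely many of the points $a_i$. If $d_\Pa(x,y)=2$, then $\{x,y\}=\{a_j,b_l\}$ for some $j,l$. Every $a_i\in[a_j]$ then has $i<l$, so $j<K$. Hence, for distinct $u,v\in\{b_l\colon l\geq K\}$,
\[
d_\Pa(x,y)+1\leq d(x,u')+d(y,v')\quad\text{whenever $u',v'\in\{u,v\}$, $x,y\notin\{u,v\}$.}
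\]
Thus \eqref{eq:L} and \eqref{eq:S} hold for $d_\Pa$, with $t=1$, outside $\{u,v\}$. Taking many disjoint pairs of this kind, we get the SSD$2$P from Theorem \ref{main}.

Now take any $m$ pairs $u\neq v$, and let $L$ exceed all the indices of their points. For each of these pairs, one of
\[
(x,y)=(a_L,b_{L+1}),\quad(b_{L+1},a_L),\quad(a_1,b_2),\quad(b_2,a_1)
\]
satisfies $d(x,u)+d(y,v)\leq2$. Indeed, take the first if $v$ is some $b_j$, and the second if $u$ is some $b_j$. Otherwise, take the third if $v\neq a_1$, and the fourth if $v=a_1$. Since $d(x,y)+d(u,v)\geq3$, for $\eps<1/4$ one of the four choices violates \eqref{eq:L}, with $t=1$ and $\rho=d$, for at least $m/4$ of the pairs.
\end{Ex}

One might hope to replace averaging by a uniform version of the SLTP, in which the pair $(u,v)$ is chosen from a finite list depending only on $|N|$ and $\eps$. This is not enough.

\begin{Ex}\label{ex2}
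Let $\mathcal{S}$ be the family of periodic subsets of $\mathbb{N}$ of density $2/3$, and let $M=\{a,b\}\cup\mathbb{N}\cup\mathcal{S}$. For distinct $n,n'\in\mathbb{N}$, put $d(n,n')=d(n,a)=d(n,b)=1$. Put $d(n,S)=1$ if $n\in S\in\mathcal{S}$. All other distances between different points are $2$.

Fix $k$, and consider the finitely many members of $\mathcal{S}$ with period $3k+3$. If $|N|\leq k$, then at least $2k+3$ of them are disjoint from $N\cap\mathbb{N}$. Two of these, say $u$ and $v$, are not elements of $N$. They are at distance $2$ from every point of $N$, so they satisfy \eqref{eq:L} and \eqref{eq:S} on $N$ with $t=1$, $\rho=d$, and $\eps=0$.

Nevertheless, $\Lip_0(M)$ fails the $t$-SSD$2$P for every $t>1/2$. Let $\Pa$ consist of $\{a\}$, $\{b\}$, the even numbers, the odd numbers, and $\mathcal{S}$. Let $\mu$ be the mean of the point masses at $a$ and $b$ and of a finitely additive probability on $\mathbb{N}$ extending the density. Suppose that $\mu(A)<1/18$. Then $a,b\notin A$, and each $S\in\mathcal{S}$ contains an even and an odd number outside $A$. Therefore,
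\[
e(u)\coloneqq\min_{x,y\notin A}\bigl(d(x,u)+d(y,u)-d_\Pa(x,y)\bigr)
\]
is $0$ for $u\notin\mathcal{S}$, and at most $1$ for $u\in\mathcal{S}$. It follows that $e(u)+e(v)\leq d(u,v)$ for all $u\neq v$. So \eqref{eq:Sa} can hold outside $A$ only if $2t-1\leq\eta$. It remains to apply Theorem \ref{main} and Lemma \ref{lem:measure}, whose statement is unaffected by rescaling the metric.
\end{Ex}

Every infinite subset $M$ of $\ell_1$ has the SLTP \cite[Example 3.3]{O}, and it was later shown in \cite[Section 4]{HKO1} that $\Lip_0(M)$ then has the SSD$2$P. The second result follows from the first for a general reason. Recall that $M$ is \emph{stable} if
\[
\lim_i\lim_jd(x_i,y_j)=\lim_j\lim_id(x_i,y_j)
\]
for all bounded sequences for which both iterated limits exist. All subsets of $L_p$, $1\leq p<\infty$, are stable \cite{KM}.

\begin{Ex}\label{ex:stable}
If $M$ is stable, then each of the LD$2$P, the D$2$P, the SD$2$P, and the $t$-SSD$2$P of $\Lip_0(M)$ is equivalent to its weak$^*$ version. In particular, $\Lip_0(M)$ has the SSD$2$P iff $M$ has the SLTP.

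We may assume that $M$ is bounded and uniformly discrete. By Theorem \ref{main}, it suffices to show that the $t$-SLTP for $\rho$ implies statement (ii) of Lemma \ref{lem:measure}; the argument for the LTP is the same. The pairs given by the $t$-SLTP form a net $(u_\alpha,v_\alpha)$ indexed by $\alpha=(N,\eps)$. Pass to a subnet along which $d(\cdot,u_\alpha)\to\varphi$ and $d(\cdot,v_\alpha)\to\psi$ pointwise, and $d(u_\alpha,v_\alpha)\to\ell$. Then, for all $x,y,z,w\in M$,
\begin{gather*}
\rho(x,y)+(2t-1)\ell\leq\varphi(x)+\psi(y),\\
2t\ell+\rho(x,y)+\rho(z,w)\leq\varphi(x)+\varphi(y)+\psi(z)+\psi(w).
\end{gather*}

By Grothendieck's criterion \cite{G}, a bounded set $W\subset\ell_\infty(M)$ is relatively weakly compact iff $\lim_i\lim_jf_i(x_j)=\lim_j\lim_if_i(x_j)$ whenever $f_i\in W$, $x_j\in M$, and both limits exist. The set $W=\{|d(\cdot,u)-\varphi|\colon u\in M\}$ satisfies this condition. To see this, pass to subsequences along which $\varphi(x_j)$ converges and both iterated limits of the distances exist, and use stability. Hence the net $|d(\cdot,u_\alpha)-\varphi|$, which tends to $0$ pointwise, tends to $0$ weakly. The same is true of $|d(\cdot,v_\alpha)-\psi|$.

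Thus, for every probability $\mu$, the integrals of these two functions tend to $0$. Given $\eta>0$, let $A_\alpha$ be the set on which at least one of them exceeds $\eta/6$. For large $\alpha$, we have $\mu(A_\alpha)<\eta$ and $|d(u_\alpha,v_\alpha)-\ell|<\eta/6$. Then $(u_\alpha,v_\alpha)$ satisfies \eqref{eq:La} and \eqref{eq:Sa} outside $A_\alpha$.
\end{Ex}

\end{document}
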